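\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage[unicode]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\wf}{\mathsf{wF}}
\newcommand{\hatwf}{\widehat{\wf}}
\newcommand{\kv}{\mathsf{KV}}
\newcommand{\krv}{\mathsf{KRV}}
\newcommand{\Sol}{\mathrm{SolKV}}
\newcommand{\HE}{\mathcal{HE}}
\newcommand{\lie}{\widehat{\mathfrak{lie}}}
\newcommand{\tder}{\mathfrak{tder}}
\newcommand{\bch}{\mathfrak{bch}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Aut}{\operatorname{Aut}}
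\newcommand{\TAut}{\operatorname{TAut}}

\title{A direct proof of the topological characterisation of the Kashiwara--Vergne groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dancso, Halacheva and Robertson identified the graded Kashiwara--Vergne group $\krv$ with a group of automorphisms of the circuit algebra of arrow diagrams. Their proof passes through homomorphic expansions of welded foams, and so depends on the solution of the Kashiwara--Vergne conjecture. We give a short proof from the defining relations of arrow diagrams, in which neither expansions nor Kashiwara--Vergne solutions appear. The companion description of $\kv$, as automorphisms of completed welded foams, then follows by conjugating with an expansion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{homomorphic expansion} identifies the completion of a class of knotted objects with its associated graded space, in a way that respects all operations. The automorphisms of either side act on the set of expansions, and in good cases they form groups already known in algebra. The model case is due to Bar-Natan \cite{BN98}: expansions of parenthesised braids correspond to Drinfeld associators, and the two automorphism groups are the Grothendieck--Teichm\"uller groups.

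The Kashiwara--Vergne (KV) problem \cite{KV78} fits the same pattern. Its solutions exist by a theorem of Alekseev and Meinrenken \cite{AM06}, and they carry free and transitive actions of two groups, $\kv$ and $\krv$ \cite{AT12,AET10}. Bar-Natan and Dancso \cite{BND17} matched KV solutions with expansions of \emph{welded foams}. These form a circuit algebra $\wf$, whose associated graded is the circuit algebra $\A$ of \emph{arrow diagrams}. Dancso, Halacheva and Robertson then identified the two groups. Their first main result \cite[Theorem 5.12]{DHR23} is Theorem~\ref{thm:krv} below.

\begin{thm*}
The groups $\Aut_v(\A)$ and $\krv$ are isomorphic.
\end{thm*}

This statement involves only graded, combinatorial objects, but its proof in \cite{DHR23} leaves that setting. It composes an automorphism with an expansion, applies the classification of expansions to the composite, and cancels the expansion from the resulting equations. It therefore rests on that classification, on the existence of KV solutions, and on a comparison of $\A$ with the completion of $\wf$. The equations are then translated using an enveloping algebra description of arrow diagrams and a diagrammatic formula for the Jacobian. The theorem has since been applied in \cite{DHoR22}, and we know of no other proof.

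Our proof uses none of these results. It comes down to three observations.
\begin{enumerate}
\item An automorphism that fixes arrows can only insert one diagram at each vertex and another at each cap. Such an insertion automatically respects every relation but one, and that one is the first equation of $\krv$. The two unzip operations impose one further equation each.
\item After taking logarithms these equations are linear, and together they are the equations of the Lie algebra of $\krv$.
\item To pass from diagrams to algebra, we only need to know that wheels are linearly independent. This follows by evaluating them in $\mathfrak{sl}_m$ and $\mathfrak{sl}_m\ltimes\Q^m$.
\end{enumerate}

We also recover the second identification \cite[Theorem 5.16]{DHR23}, together with the compatibility of both isomorphisms with the actions on KV solutions (Theorem~\ref{thm:kv}).

\begin{thm*}
The groups $\Aut_v(\hatwf)$ and $\kv$ are isomorphic.
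\end{thm*}

The group $\Aut_v(\hatwf)$ is defined in terms of expansions. For this second theorem, and only there, we quote the results of \cite{BND17,AM06} on their existence. We deduce it from the first theorem by conjugation, as is done in \cite{DHR23}.

\medskip

Several ingredients are due to others. The equations in Proposition~\ref{prop:insertion} are a form of those in \cite[Proposition 5.6]{DHR23}. Remark 5.7 of that paper notes that they can be derived directly, but expects a direct proof of their sufficiency to take considerably more work. The dictionary of Section~\ref{sec:dictionary} belongs to Bar-Natan and Dancso \cite{BND16,BND17}; see also \cite{BN15}. This includes head invariance, trees and wheels, the link between adjoint and divergence, and the evaluation of diagrams in Lie algebras. We prove the few entries that we need. That primitive diagrams are connected is classical \cite{BN95}, and we use the standard eigenvalue argument for it. Lemma~\ref{lem:kv} is known from \cite{AT12,AET10}. Our contribution is the direct route through these ingredients.

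\section{Preliminaries}

We work over $\Q$. All graded spaces are completed with respect to degree.

\subsection{The circuit algebra of arrow diagrams}\label{sec:arrows}
We recall $\A$ in its Jacobi diagram form \cite[Section 3.1]{DHR23}, with formulas in place of pictures.

A \emph{skeleton} is a finite graph with oriented edges, possibly with circle components. Its nodes are labelled open ends, univalent \emph{caps}, and trivalent \emph{vertices}. The half-edges at a vertex are a \emph{stem} and two numbered \emph{branches}. Each cap and each vertex has a sign. We write $\uparrow_n$ for $n$ parallel strands, and $Y$ for the positive vertex with incoming branches and outgoing stem. We write $K$ for a strand ending in a positive cap, and $K_n$ for $n$ copies of $K$.

A \emph{diagram} on a skeleton is a finite oriented uni-trivalent graph whose univalent points, called \emph{legs}, lie on the edges of the skeleton. Each trivalent point has two ordered inputs and one output. A leg is a \emph{tail} if its edge points away from the skeleton, and a \emph{head} otherwise. The degree of a diagram is its number of tails. An \emph{arrow} is an edge from a tail to a head.

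We write $[a,b]$ for the output of a trivalent point with inputs $a$ and $b$, and $h(a)$ for a head with input $a$. The letter $t$ denotes a tail, and also the edge leaving it. Adjacent legs are listed in the direction of the skeleton, and a subscript records the strand.

There are two kinds of \emph{switches}. The operation $S_e$ reverses the skeleton edge $e$ and multiplies by $-1$ for each leg on $e$. The \emph{adjoint} $D\mapsto D^*$ reverses all skeleton edges, changes the signs of all caps and vertices, and multiplies by $-1$ for each head. These are commuting involutions. Every vertex and every cap is obtained from $Y$ or $K$ by a unique product of switches. We use this product to \emph{transport} constructions from $Y$ and $K$ to the other vertices and caps.

\begin{definition}
For a skeleton $s$, let $\A(s)$ be the span of the diagrams on $s$ modulo the following local relations.
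\begin{itemize}
\item AS, IHX: the bracket is antisymmetric and satisfies the Jacobi identity.
\item TC: adjacent tails commute.
\item STU: $h(a)h(b)-h(b)h(a)=h([a,b])$ and $h(a)\,t-t\,h(a)=[t,a]$. In the last term the only leg is $t$, and the edge $[t,a]$ goes where the edge $t$ went.
\item RI: a diagram vanishes if the output of some $[t,a]$ is its own input $a$.
\item CP: a diagram vanishes if a head is adjacent to a cap.
\item VI: a leg next to $Y$ on the stem equals the sum of the same leg placed next to $Y$ on each of the two branches. At other vertices this relation is transported.
\end{itemize}
The spaces $\A(s)$ form the circuit algebra $\A$, whose operations are disjoint union and gluing of open ends. Its \emph{auxiliary operations} are the switches and the following.
\begin{itemize}
\item \emph{Unzips.} Let $YY^*$ and $YK$ be the skeleta obtained by gluing along the stem of $Y$. Unzip doubles this stem and continues branch $i$ along the $i$th copy. This replaces a piece $YY^*$ of a skeleton by $\uparrow_2$, and a piece $YK$ by $K_2$. Each leg on the stem becomes the sum of its two lifts. The other unzips are conjugates of these two by switches.
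\item \emph{Deletion} removes an edge that meets no vertex, and kills the diagrams with a leg on it.
\end{itemize}
\end{definition}

In any component, the number of tails is the number of heads plus the number of trivalent points. Hence a component other than an arrow has a trivalent point fed by a tail, which STU removes. So $\A$ is generated by the arrow, the vertices and the caps.

Juxtaposition denotes gluing, read in the direction of the skeleton. This makes $\A(\uparrow_n)$ an algebra with anti-involution $*$, and $\A(K_n)$ a left module over it. By VI, every element of $\A(Y)$ has the form $DY$ with $D\in\A(\uparrow_2)$. The element $D$ is unique, since unzipping $DYY^*$ returns $D$. The same holds in the presence of extra strands.

The coproduct $\Delta$ distributes the connected components of a diagram over two copies of its skeleton in all possible ways. It makes $\A(\uparrow_n)$ a bialgebra, and $D\mapsto DY$ preserves it.

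\begin{remark}
We use the adjoint of a whole diagram, following the corrigendum \cite{BND24}. It points out that edge-by-edge adjoints are not well defined next to a vertex, and that \cite{DHR23} should be read with $*$ in their place. The signs of vertices and caps are implicit in \cite{DHR23}, and they distinguish $*$ from the product of all the $S_e$. They cannot be dropped: an automorphism commuting with both operations would then have only terms of even degree, while $\krv$ has elements of odd degree.

The proof of Theorem~\ref{thm:krv} is insensitive to how this is recorded. Suppose one keeps the edge-by-edge adjoints as additional switches, by marking each half-edge at a cap or vertex with its two-dimensional orientation. Then every cap and vertex is again a unique transport of $K$ or $Y$, and the proof applies unchanged.
\end{remark}

\subsection{The Kashiwara--Vergne groups}
Let $\lie_n$ be the free Lie algebra on $x_1,\dots,x_n$, written $x,y,z$ when $n\le3$. Let $\cyc_n$ be the span of the non-empty cyclic words in these letters, and let $\tr$ send a word to its cyclic word.

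A tuple $u=(a_1,\dots,a_n)\in\lie_n^{\oplus n}$ defines a \emph{tangential derivation} by $u(x_i)=[x_i,a_i]$, which also acts on $\cyc_n$. Each such derivation comes from exactly one tuple in which no $a_i$ has a linear term in $x_i$. We identify the Lie algebra $\tder_n$ of tangential derivations with these tuples, and put $\TAut_n=\exp(\tder_n)$.

Expand $a\in\lie_n$ in the free associative algebra as $a=\sum_i\partial_i(a)x_i$. The \emph{divergence} and the \emph{Jacobian} are
\[
j(u)=\sum_i\tr\big(\partial_i(a_i)x_i\big),\qquad J(e^u)=\frac{e^u-1}{u}\cdot j(u).
\]
The second formula solves the differential equation that defines $J$ in \cite{DHR23}. The Jacobian satisfies $J(gh)=J(g)+g\cdot J(h)$ \cite{AT12}; we use this only for the group $\kv$.

Put $\bch=\log(e^xe^y)$. For $f\in x^2\Q[[x]]$, put
\[
\delta f=\tr\big(f(x+y)-f(x)-f(y)\big),\qquad \tilde\delta f=\tr\big(f(\bch)-f(x)-f(y)\big).
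\]

\begin{definition}[\cite{AT12,AET10}]
Inside $\TAut_2\times x^2\Q[[x]]$, define
\begin{align*}
\krv&=\{(\alpha,f): \alpha(x+y)=x+y,\ J(\alpha)=\delta f\},\\
\kv&=\{(a,f): a(\bch)=\bch,\ J(a)=\tilde\delta f\},\\
\Sol&=\{(F,f): F(\bch)=x+y,\ J(F)=\delta f\}.
\end{align*}
In each case the automorphism determines $f$, which we often omit. The group laws are composition in $\TAut_2$, and the actions on $\Sol$ are $F\cdot\alpha=\alpha^{-1}F$ and $a\cdot F=Fa^{-1}$.
\end{definition}

\begin{lemma}\label{lem:kv}\leavevmode
\begin{enumerate}
\item For $u\in\tder_2$, we have $(e^u,f)\in\krv$ if and only if $u(x+y)=0$ and $j(u)=\delta f$.
\item For $F\in\Sol$, we have $\kv=F^{-1}\,\krv\,F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every tangential derivation kills $\tr f(x)$ and $\tr f(y)$, since for instance $u\cdot\tr(x^k)=\tr([x^k,a_1])=0$.

(1) The automorphism $e^u$ fixes $x+y$ exactly when $u(x+y)=0$. In that case $u$ kills $\delta f$, so the invertible operator $(e^u-1)/u$ fixes $\delta f$. Hence $J(e^u)=\delta f$ is equivalent to $j(u)=\delta f$.

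(2) Let $\alpha F=Fa$. Then $\alpha$ fixes $x+y$ exactly when $a$ fixes $\bch$. In that case $\alpha$ fixes $J(F)$, and the cocycle identity gives $J(\alpha)=F\cdot J(a)$. Finally, $F\cdot\tilde\delta f=\delta f$.
\end{proof}

\section{Arrow diagrams and tangential derivations}\label{sec:dictionary}

In this section we describe the primitive arrow diagrams and the effect of the relevant operations on them.

\subsection{Trees and wheels}
We begin with the identity known as \emph{head invariance}.

\begin{lemma}\label{lem:head}
Let $D\in\A(\uparrow_n)$ be part of a larger diagram, and let $b$ be an edge not connected to $D$. Then $D$ commutes with $\sum_i h_i(b)$.
\end{lemma}

\begin{proof}
We may assume that $D$ consists of arrows. By STU, moving the heads $h_i(b)$ across $D$ produces one term for each leg of $D$. For an arrow with tail $t$ and head $h(t)$, the head contributes $h([b,t])$ and the tail contributes $h([t,b])$. These cancel.
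\end{proof}

In particular, the diagrams on one strand whose last leg is a head span a two-sided ideal. So $\A(K)$ is a quotient bialgebra of $\A(\uparrow_1)$.

Draw a Lie word as a tree, with a tail on strand $i$ for each letter $x_i$. For $u=(a_1,\dots,a_n)\in\lie_n^{\oplus n}$, put
\[
\ell(u)=\sum_i h_i(a_i)\in\A(\uparrow_n),
\]
where each head is placed after the tails of its tree. Draw the cyclic word $\tr(x_{i_1}\cdots x_{i_k})$ as the \emph{wheel} obtained by joining the output of $[t_{i_1},[\dots,[t_{i_k},b]\dots]]$ to the input $b$. We use the same symbol for an element of $\cyc_n$ and for its combination of wheels.

Wheels have no heads, so they commute with tails and with each other. Wheels of degree one vanish by RI, and we write $\cyc_n^{\ge2}$ for the part of $\cyc_n$ in degrees at least two. By IHX, a spoke $[p,q]$ on a wheel equals the consecutive spokes $p,q$ minus the consecutive spokes $q,p$, just as in $\cyc_n$.

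\begin{lemma}\label{lem:rules}
Let $u=(a_1,\dots,a_n)\in\lie_n^{\oplus n}$ and $w\in\cyc_n$.
\begin{enumerate}
\item If $t_i$ is a tail not belonging to $\ell(u)$, then $\ell(u)\,t_i-t_i\,\ell(u)=[t_i,a_i]$. Hence $[\ell(u),w]=u\cdot w$.
\item $\ell(u)K_n=0$.
\item $\ell(u)^*=-\ell(u)-j(u)$ and $w^*=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in (1) is STU together with TC, and the second follows by applying it to each spoke of $w$. Part (2) is CP, and $w^*=w$ by TC.

The diagram $-\ell(u)^*$ is $\ell(u)$ with each head placed before its tails. Move the head $h_i(a_i)$ back across them. By STU, each occurrence of $x_i$ in $a_i$ contributes a loop, in which that occurrence is replaced by $[x_i,b]$ and the root of $a_i$ is joined to $b$.

For a Lie word $a$, replacing one occurrence of $x_i$ by $c$ in all possible ways gives $\ad(\partial_i a)(c)$, where $\ad$ is extended multiplicatively to words. This follows by induction from $\partial_i[p,q]=p\,\partial_iq-q\,\partial_ip$. Taking $c=[x_i,b]$, we see that the loops add up to $\tr(\partial_i(a_i)x_i)$. Thus $-\ell(u)^*=\ell(u)+j(u)$.
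\end{proof}

\begin{lemma}\label{lem:wheels}
If $w\in\cyc_n^{\ge2}$ and $wK_n=0$, then $w=0$.
\end{lemma}

\begin{proof}
Let $\mathfrak g$ be a finite-dimensional Lie algebra with $\mathfrak g=[\mathfrak g,\mathfrak g]$. Diagrams on $\uparrow_n$ act on polynomial functions of $(X_1,\dots,X_n)\in\mathfrak g^n$, by contracting the following tensors along their edges. A trivalent point is the bracket of $\mathfrak g$. A tail $t_i$ is multiplication by the $\mathfrak g$-valued coordinate $X_i$. A head $h_i(a)$ is the derivation that sends $X_i$ to $[X_i,a]$ and kills the other coordinates.

The relations AS, IHX and TC clearly hold. The two STU relations are the Jacobi identity and the Leibniz rule, and RI holds because $\ad X$ is traceless. Applying these operators to the constant function $1$ also respects CP.

We may assume that $w$ is homogeneous of degree $m\geq2$. Then $wK_n=0$ implies that $w(\ad X_1,\dots,\ad X_n)$ has trace zero on $\mathfrak g$. Apply this to $\mathfrak g=\mathfrak{sl}_m\ltimes\Q^m$ and to $\mathfrak g=\mathfrak{sl}_m$, with all $X_i\in\mathfrak{sl}_m$, and subtract. We find that the ordinary matrix trace of $w(X_1,\dots,X_n)$ vanishes on traceless $m\times m$ matrices.

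Given a word $x_{i_1}\cdots x_{i_m}$, let $X_i$ be the sum of the matrix units $E_{k,k+1}$ over all $k$ with $i_k=i$, indices being taken modulo $m$. These matrices are traceless. On them, a word of length $m$ has positive trace if it is a rotation of the given word, and trace zero otherwise. So the coefficient of $\tr(x_{i_1}\cdots x_{i_m})$ in $w$ is zero.
\end{proof}

\subsection{Primitive elements}

\begin{lemma}\label{lem:prim}
The primitive elements of $\A(\uparrow_n)$ are the elements $\ell(u)+w$, with $u\in\lie_n^{\oplus n}$ and $w\in\cyc_n^{\ge2}$. Those of $\A(K)$ are the elements $\tr\gamma(x)\,K$, with $\gamma\in x^2\Q[[x]]$.
\end{lemma}

\begin{proof}
In either bialgebra, let $P$ be the span of the connected diagrams. These are primitive. Exchanging adjacent legs of different components changes a diagram by diagrams with fewer components. So, modulo such terms, a diagram equals the symmetrised product of its components. By induction and polarisation, the powers $p^k$ with $p\in P$ and $k\ge0$ span the bialgebra, degree by degree. The coproduct followed by the product multiplies $p^k$ by $2^k$, and multiplies a primitive element by $2$. Hence every primitive element lies in $P$.

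Each trivalent point has just one output. A connected diagram is therefore either a tree with one head, or one oriented cycle with trees flowing into it. By AS and IHX, a diagram of the second kind is a combination of wheels. Moving the head of a tree past one of its tails changes it by a diagram of the second kind. So $P$ consists of the elements $\ell(u)+w$, and on $K$ the term $\ell(u)$ vanishes.
\end{proof}

Let $\eta=\ell(u)+w\in\A(\uparrow_2)$ and $N=e^\eta$, and add a third strand with letter $z$. For $p\in\lie_2$, Lemma~\ref{lem:rules}(1) gives $[\eta,\tr(pz)]=\tr(u(p)z)$, and hence
\begin{equation}\label{eq:conj}
N\,\tr(pz)\,N^{-1}=\tr\big(e^u(p)\,z\big).
\end{equation}
By Lemma~\ref{lem:wheels}, the diagram $\tr(pz)$ determines $p$. It follows that the \emph{tree part} $\tau(N)=e^u\in\TAut_2$ depends only on $N$, and that $\tau(N_1N_2)=\tau(N_1)\tau(N_2)$.

In degree one, $\A(\uparrow_2)$ has a basis of four arrows $h_k(t_i)$, since the only relation identifies the two orders of a head and a tail on one strand. The two arrows $h_i(t_i)$ span the summand called $\mathfrak a_2$ in \cite{DHR23}. We call $N$ \emph{$v$-small} if these two arrows do not occur in its degree one part. Equivalently, the tuple $u$ lies in $\tder_2$. In that case $N$ determines $u$ by \eqref{eq:conj}, and then determines $w$ by Lemma~\ref{lem:wheels}.

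\section{Characterisation of the groups $\krv$ and $\kv$}

\subsection{The group $\krv$}
The following are Definitions 5.4 and 5.9 of \cite{DHR23}.

\begin{definition}
The group $\Aut(\A)$ consists of the filtered, skeleton preserving circuit algebra automorphisms $G$ of $\A$ that commute with the auxiliary operations, fix the arrow, and send $Y$ and $K$ to exponentials of primitive elements. The subgroup $\Aut_v(\A)$ consists of those $G$ for which $G(Y)=NY$ with $N$ $v$-small.
\end{definition}

By Lemma~\ref{lem:prim}, the values of $G\in\Aut(\A)$ have the form
\begin{equation}\label{eq:values}
G(Y)=NY,\quad N=e^{\ell(u)+w},\qquad G(K)=\Gamma K,\quad \Gamma=e^{\tr\gamma(x)},
\end{equation}
with $u\in\lie_2^{\oplus2}$, $w\in\cyc_2^{\ge2}$ and $\gamma\in x^2\Q[[x]]$. The series $\gamma$ is unique by Lemma~\ref{lem:wheels}.

\begin{prop}\label{prop:insertion}
At most one $G\in\Aut(\A)$ has the values \eqref{eq:values}. It exists if and only if
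\begin{gather}
u(x+y)=0,\tag{T}\label{T}\\
NN^*=1,\tag{U}\label{U}\\
N\,e^{\tr\gamma(x+y)}K_2=e^{\tr(\gamma(x)+\gamma(y))}K_2.\tag{C}\label{C}
\end{gather}
\end{prop}

\begin{proof}
Every diagram is obtained by gluing bare vertices and caps to a diagram on strands, and $G$ must fix diagrams on strands. So $G$ can only be the following map: insert $N$ immediately next to each $Y$, insert $\Gamma$ immediately next to each $K$, and insert their transports at the other vertices and caps.

This map commutes with gluing and with the switches by construction. It commutes with deletion because $\Gamma$ has constant term $1$. It is the identity plus terms that raise degree, so it is invertible whenever it is well defined. It remains to decide when it respects the relations and the unzips. Both questions are local, and by transport we need only consider $Y$ and $K$.

\emph{Relations.} Only CP and VI involve caps or vertices. The relation CP is respected if $\Gamma$ commutes with $h(b)$. The relation VI is respected exactly when, next to $Y$, the element $N$ commutes with $h_1(b)+h_2(b)$ and with $t_1+t_2$. The two conditions on heads always hold, by Lemma~\ref{lem:head}.

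For the tails, Lemma~\ref{lem:rules}(1) shows that the commutator of $\ell(u)+w$ with $t_1+t_2$ is $[t_1,a_1]+[t_2,a_2]$, which is the tree of $u(x+y)$. So \eqref{T} implies that VI is respected. Conversely, suppose that VI is respected, and apply it to the two-spoke wheel with one tail on the stem of $Y$ and one on a separate strand. We find that $N$ commutes with $\tr((x+y)z)$. By \eqref{eq:conj} and Lemma~\ref{lem:wheels}, $e^u$ fixes $x+y$, which is \eqref{T}.

\emph{Unzips.} Assume \eqref{T}. By VI we may clear all legs off the stem that is to be unzipped. The diagram is then glued from a bare piece $YY^*$ or $YK$, and a remainder that the unzip leaves alone. So it suffices to test the two bare pieces.

The diagram $G(YY^*)=NYY^*N^*$ unzips to $NN^*$, while $G$ fixes the bare skeleton $\uparrow_2$. This gives \eqref{U}. The diagram $G(YK)=NY\Gamma K$ unzips to the left side of \eqref{C}, while $G(K_2)$ is the right side.
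\end{proof}

\begin{theorem}\label{thm:krv}
In the notation of \eqref{eq:values}, the map
\[
\Theta:\Aut_v(\A)\longrightarrow\krv,\qquad \Theta(G)=(e^{-u},2\gamma),
\]
is an isomorphism of groups.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:insertion}, the elements of $\Aut_v(\A)$ correspond bijectively to the triples
\[
(u,w,\gamma)\in\tder_2\times\cyc_2^{\ge2}\times x^2\Q[[x]]
\]
that satisfy \eqref{T}, \eqref{U} and \eqref{C}. Put $\eta=\ell(u)+w$, and note that $j(u)\in\cyc_2^{\ge2}$ because $u\in\tder_2$.

Since $N^*=e^{\eta^*}$, equation \eqref{U} says that $\eta+\eta^*=0$. By Lemmas~\ref{lem:rules}(3) and~\ref{lem:wheels}, this is equivalent to
\[
2w=j(u).
\]

Now assume \eqref{T}. Then $u$ kills $\tr\gamma(x)$, $\tr\gamma(y)$ and $\tr\gamma(x+y)$, so these wheels commute with $\eta$. Equation \eqref{C} therefore reads $(e^\xi-1)K_2=0$, where $\xi=\eta+\delta\gamma$. As $(e^\xi-1)/\xi$ is invertible, this is equivalent to $\xi K_2=0$. By Lemmas~\ref{lem:rules}(2) and~\ref{lem:wheels}, it is equivalent to
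\[
w=-\delta\gamma.
\]

Eliminating $w$, we see that the elements of $\Aut_v(\A)$ correspond bijectively to the pairs $(u,\gamma)$ with $u(x+y)=0$ and $j(-u)=\delta(2\gamma)$. By Lemma~\ref{lem:kv}(1), these are exactly the pairs with $(e^{-u},2\gamma)\in\krv$. So $\Theta$ is a well-defined bijection.

Finally, $G_2G_1(Y)=G_2(N_1Y)=N_1N_2Y$. Hence
\[
\Theta(G_2G_1)=\tau(N_1N_2)^{-1}=\tau(N_2)^{-1}\tau(N_1)^{-1}=\Theta(G_2)\Theta(G_1).\qedhere
\]
\end{proof}

\subsection{The group $\kv$ and homomorphic expansions}
Let $\wf$ be the circuit algebra of welded foams \cite{BND17,BND24}, generated by crossings, vertices and caps, with the auxiliary operations corresponding to those of Section~\ref{sec:arrows}. Let $\hatwf$ be the completion of $\Q[\wf]$ along the powers of its augmentation ideal. Its associated graded circuit algebra is $\A$ \cite{BND17}.

A \emph{homomorphic expansion} is a filtered, skeleton preserving circuit algebra map $Z:\Q[\wf]\to\A$ that commutes with the auxiliary operations and induces the identity on the associated graded. It extends by continuity to $\hatwf$. The extension, also written $Z$, is an isomorphism because both sides are complete.

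An expansion is \emph{group-like} if its values on the generators are exponentials of primitive elements. We then write $Z(Y)=VY$, and call $Z$ \emph{$v$-small} if $V$ is. Let $\HE$ be the set of $v$-small group-like homomorphic expansions.

\begin{definition}[{\cite[Definition 5.14]{DHR23}}]
The group $\Aut_v(\hatwf)$ consists of the circuit algebra automorphisms $g$ of $\hatwf$ such that $Z\mapsto Zg$ preserves both the set of group-like homomorphic expansions and its subset $\HE$.
\end{definition}

We use the following published results.

\begin{theorem}[{\cite[Theorems 3.30 and 4.9]{BND17}, \cite{BND24}, \cite{AM06}}]\label{thm:quoted}
Every group-like homomorphic expansion sends the positive crossing to the exponential of the arrow from the over-strand to the under-strand. The map $Z\mapsto F_Z=\tau(V)^{-1}$ is a bijection from $\HE$ to $\Sol$, and $\Sol$ is not empty.\footnote{The KV solutions of \cite{BND17} are the inverses of ours. We number the branches of $Y$ so that the Reidemeister 4 relation gives $\log(e^xe^y)$ rather than $\log(e^ye^x)$. Nothing above depends on this choice.}
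\end{theorem}

\begin{theorem}\label{thm:kv}
There is an isomorphism $\Psi:\Aut_v(\hatwf)\to\kv$. Moreover, $\Theta$ and $\Psi$ identify the actions on expansions with the actions on KV solutions: for $Z'\in\HE$, $G\in\Aut_v(\A)$ and $g\in\Aut_v(\hatwf)$,
\[
F_{G^{-1}Z'}=\Theta(G)^{-1}F_{Z'},\qquad F_{Z'g^{-1}}=F_{Z'}\Psi(g)^{-1}.
\]
\end{theorem}

\begin{proof}
Fix $Z\in\HE$, with $Z(Y)=VY$ and $Z(K)=CK$. For $G\in\Aut(\A)$, the composite $GZ$ is a group-like homomorphic expansion. It agrees with $Z$ on crossings, and its other values are $VNY$ and $C\Gamma K$.

Conversely, let $Z'$ be a group-like homomorphic expansion with values $V'Y$ and $C'K$. Then $Z'Z^{-1}$ fixes the arrow, by Theorem~\ref{thm:quoted}. It sends $Y$ to $V^{-1}V'Y$ and $K$ to $C^{-1}C'K$, so it lies in $\Aut(\A)$. Since degree one parts add under products, $GZ$ is $v$-small exactly when $G$ is.

Thus $G\mapsto GZ$ is a bijection from $\Aut(\A)$ to the group-like homomorphic expansions, and it takes $\Aut_v(\A)$ onto $\HE$. On $\Aut_v(\A)$ we have
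\begin{equation}\label{eq:equiv}
F_{GZ}=\tau(VN)^{-1}=\Theta(G)F_Z,
\end{equation}
which gives the first formula, as $Z$ was arbitrary.

Let $g$ be an automorphism of $\hatwf$, and put $H=ZgZ^{-1}$. Precomposition with $g$ sends $GZ$ to $GHZ$. Hence $g\in\Aut_v(\hatwf)$ if and only if $H\in\Aut_v(\A)$. By Theorem~\ref{thm:krv} and Lemma~\ref{lem:kv}(2), the formula $\Psi(g)=F_Z^{-1}\Theta(H)F_Z$ defines an isomorphism onto $\kv$. For $Z'=GZ\in\HE$, equation \eqref{eq:equiv} gives
\[
F_{Z'g^{-1}}=F_{GH^{-1}Z}=\Theta(G)\Theta(H)^{-1}F_Z=F_{Z'}\Psi(g)^{-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{DHoR22}

\bibitem[AET10]{AET10} A.~Alekseev, B.~Enriquez and C.~Torossian, \emph{Drinfeld associators, braid groups and explicit solutions of the Kashiwara--Vergne equations}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{112} (2010), 143--189.

\bibitem[AM06]{AM06} A.~Alekseev and E.~Meinrenken, \emph{On the Kashiwara--Vergne conjecture}, Invent. Math. \textbf{164} (2006), 615--634.

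\bibitem[AT12]{AT12} A.~Alekseev and C.~Torossian, \emph{The Kashiwara--Vergne conjecture and Drinfeld's associators}, Ann. of Math. (2) \textbf{175} (2012), 415--463.

\bibitem[BN95]{BN95} D.~Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem[BN98]{BN98} D.~Bar-Natan, \emph{On associators and the Grothendieck--Teichm\"uller group I}, Selecta Math. (N.S.) \textbf{4} (1998), 183--212.

\bibitem[BN15]{BN15} D.~Bar-Natan, \emph{Finite type invariants of w-knotted objects IV: some computations}, arXiv:1511.05624.

\bibitem[BND16]{BND16} D.~Bar-Natan and Z.~Dancso, \emph{Finite type invariants of w-knotted objects I: w-knots and the Alexander polynomial}, Algebr. Geom. Topol. \textbf{16} (2016), 1063--1133.

\bibitem[BND17]{BND17} D.~Bar-Natan and Z.~Dancso, \emph{Finite type invariants of w-knotted objects II: tangles, foams and the Kashiwara--Vergne problem}, Math. Ann. \textbf{367} (2017), 1517--1586.

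\bibitem[BND24]{BND24} D.~Bar-Natan and Z.~Dancso, \emph{Corrigendum to ``Finite type invariants of w-knotted objects II''} (2024), included with the revised paper in arXiv:1405.1955.

\bibitem[DHR23]{DHR23} Z.~Dancso, I.~Halacheva and M.~Robertson, \emph{A topological characterisation of the Kashiwara--Vergne groups}, Trans. Amer. Math. Soc. \textbf{376} (2023). Statements are numbered as in arXiv:2106.02373.

\bibitem[DHoR22]{DHoR22} Z.~Dancso, T.~Hogan and M.~Robertson, \emph{A knot-theoretic approach to comparing the Grothendieck--Teichm\"uller and Kashiwara--Vergne groups}, arXiv:2211.11370.

\bibitem[KV78]{KV78} M.~Kashiwara and M.~Vergne, \emph{The Campbell--Hausdorff formula and invariant hyperfunctions}, Invent. Math. \textbf{47} (1978), 249--272.

\end{thebibliography}

\end{document}
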